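\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,textcomp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\No}{\textnumero~}

\title[Solid Fano 3-fold hypersurfaces without quasi-smoothness]{Birational solidity of Fano 3-fold hypersurfaces without quasi-smoothness}
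\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okada proved that a quasi-smooth Fano $3$-fold weighted hypersurface of index greater than $1$ is birationally solid exactly when it lies in one of five families.
We allow arbitrary $\mbQ$-factorial terminal singularities.
No further family contains a solid member.
Every $X_{38} \subset \mbP(2,3,5,11,19)$ is solid, while each of the other four families contains a member that is not.
In the three of these four that have index $2$, solidity persists in the presence of any number of mild $cDV$ points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mbC$.
A \textit{Mori-Fano $3$-fold} is a projective $\mbQ$-factorial terminal $3$-fold of Picard number $1$ with ample anticanonical class.
Following \cite{AO}, it is called \textit{birationally solid} if every Mori fiber space birational to it has a point as its base.

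In this paper a \textit{Fano $3$-fold weighted hypersurface} is a hypersurface $X = X_d \subset \mbP = \mbP(a_0,\dots,a_4)$ which is a Mori-Fano $3$-fold.
As usual we require that $\mbP$ is well-formed, $\dim (X \cap \Sing \mbP) \le 1$, and $d \ne a_i$ for all $i$.
Its \textit{index} is $\iota_X = \sum a_i - d$.
We do \textit{not} require $X$ to be quasi-smooth, that is, its affine cone may be singular away from the vertex.
A \textit{family} consists of all such $X$ with given weights and degree.

There are $130$ families with a quasi-smooth member.
In the $95$ families of index $1$ the quasi-smooth members are birationally rigid, by Corti--Pukhlikov--Reid \cite{CPR} and Cheltsov--Park \cite{CP}.
Among the other $35$, five are distinguished:
\begin{itemize}
\item Family \No 100: $X_{18} \subset \mbP(1,2,3,5,9)$, of index $2$.
\item Family \No 101: $X_{22} \subset \mbP(1,2,3,7,11)$, of index $2$.
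\item Family \No 102: $X_{26} \subset \mbP(1,2,5,7,13)$, of index $2$.
\item Family \No 103: $X_{38} \subset \mbP(2,3,5,11,19)$, of index $2$.
\item Family \No 110: $X_{21} \subset \mbP(1,3,5,7,8)$, of index $3$.
\end{itemize}

\begin{Thm}[{Okada \cite[Theorem 1.3]{Oka}}] \label{thm:Okada}
A quasi-smooth Fano $3$-fold weighted hypersurface with $\iota_X > 1$ is birationally solid precisely when it lies in one of these five families.
\end{Thm}

The necessity is due to Abban--Cheltsov--Park \cite{ACP}.
In index $1$, birational rigidity has since been extended to many hypersurfaces with mild non-quotient singular points (see \cite{KOPP}, \cite{CCO}, and the survey \cite{GO}).
We know of no such extension of Theorem~\ref{thm:Okada}.
The following two theorems are the main results of this paper.
They decide, for every family, whether quasi-smoothness can be dropped.

\begin{Thm} \label{thm:main}
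Let $X$ be a Fano $3$-fold weighted hypersurface with $\iota_X > 1$, not necessarily quasi-smooth.
\begin{enumerate}
\item If $X$ lies in none of the five families, then it is not birationally solid.
\item If $X$ lies in Family \No 103, then it is birationally solid.
\item If $X$ lies in Family \No 101 or 102, and each non-quotient singular point of $X$ is of type $cA_n$ with $n \le 6$ or of type $cD_4$, then $X$ is birationally solid.
\item If $X$ lies in Family \No 100, and each non-quotient singular point of $X$ is of type $cA_n$ with $n \le 4$, then $X$ is birationally solid.
\end{enumerate}
\end{Thm}

In (3) and (4) nothing is assumed about the number, the position, or the Milnor numbers of the singular points.

\begin{Thm} \label{thm:examples}
Each of Families \No 100, 101, 102, and 110 has a member which is not birationally solid.
It can be chosen with a single non-quotient singular point, of type $cE_8$ in the first three families and of type $cE_6$ in the last.
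\end{Thm}

\begin{Cor}
Family \No 103 is the only family of index greater than $1$ all of whose members are birationally solid.
\end{Cor}

\begin{Rem}
We do not determine the exact locus of solid members in the four families of Theorem~\ref{thm:examples}.
In particular, for Family \No 110 we prove no solidity statement beyond Theorem~\ref{thm:Okada}.
Our argument gives a new proof of the solidity in Theorem~\ref{thm:Okada} for index $2$, but unlike \cite{Oka} it does not compute pliability sets.
\end{Rem}

We now describe the main obstacle and the plan of the paper.
The proof in \cite{Oka} classifies the elementary links from $X$ and from its other Fano models, and this rests on a classification of the divisorial contractions to each singular point.
For arbitrary terminal singularities that is not practical, and we use no links at all.
Instead we use the fact that the four families of index $2$ carry an elliptic fibration with a section.
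A member of a movable linear system has a leading coefficient along this section, and we show that the divisor of this coefficient compensates for all the non-canonical singularities of the system at once.
This reduces solidity to an inequality for valuations over $X$ itself.

Section~\ref{sec:prelim} contains this reduction and the proof of Theorem~\ref{thm:main}(1).
Section~\ref{sec:fiber} gives the basic estimate on the generic fiber.
In Section~\ref{sec:excl} we prove the inequality for all centers except the higher $cDV$ points in Family \No 103, which are treated in Section~\ref{sec:103}.
Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Weighted hypersurfaces}

Let $X \subset \mbP$ be a Fano $3$-fold weighted hypersurface, $R$ its graded coordinate ring, and $A$ the class of $\mcO_X(1)$.
We write $\msp_v$ for the coordinate point at which only the coordinate $v$ is nonzero.

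\begin{Lem} \label{lem:basic}
The set $X \cap \Sing \mbP$ is the set of non-Gorenstein points of $X$, and the orbifold charts of $X$ are the index one covers.
In particular $X$ is quasi-smooth at its quotient singular points.
Moreover $\Cl(X) = \mbZ A$.
\end{Lem}

\begin{proof}
An orbifold chart $U \to U/\mbZ_n \subset X$ is \'etale in codimension $1$, so the hypersurface $U$ is normal.
By purity the chart is \'etale over the smooth locus of $X$.
Thus $U$ has isolated hypersurface singularities, whose links are simply connected.
The index one cover has the same property \cite{Reid}, so the two covers agree.

The group $\Cl(R) = \Cl(X)/\mbZ A$ is torsion, and $R$ is a hypersurface ring which is regular in codimension $2$.
By purity for complete intersections \cite[X.3.4]{SGA2}, the cyclic cover attached to a class in $\Cl(R)$ is \'etale.
So the class is Cartier, and it is trivial because $R$ is graded.
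\end{proof}

\begin{Prop} \label{prop:130}
The family of $X$ has a quasi-smooth member.
\end{Prop}

\begin{proof}
By Sano \cite[Theorem 1.1]{Sano}, a terminal Fano $3$-fold deforms to one, say $X'$, whose singular points are quotient points or are isomorphic to $(x^2+y^2+z^3+u^2=0)/\mbZ_4(1,3,2,1)$.
Deformations of terminal singularities lift to the index one covers.
So by Lemma~\ref{lem:basic} we get a deformation of the hypersurface $X$ regarded as a stack.
Since $H^1(\mcO_X(m)) = H^2(\mcO_X(m)) = 0$ for all $m$, the sheaf $\mcO_X(1)$ and all elements of $R$ extend.
Hence $X'$ is again a hypersurface of degree $d$ in $\mbP$.

At a non-quotient point of $X'$ no local coordinate is $\mbZ_4$-invariant.
So this point is a coordinate point $\msp_{x_i}$ with $a_i = 4$, and $d \equiv a_j \equiv 2 \pmod 4$ for exactly one $j$.
The singularity is isolated, so $x_j$ occurs in the equation and $a_j < d$.
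The local equation restricted to $(x_j = 0)$ has nondegenerate quadratic part.
By Bertini's theorem, adding a small general multiple of $x_i^{(d-a_j)/4} x_j$ therefore makes $X'$ quasi-smooth near this point.
Terminality is preserved by small deformations.
\end{proof}

\begin{Lem} \label{lem:pencil}
\begin{enumerate}
\item A prime divisor $S$ on a normal $\mbQ$-factorial projective variety $V$ is uniruled if $-(K_V+S)$ is ample.
\item If a general level surface of a nonconstant rational function on $X$ has a uniruled component, then $X$ is not birationally solid.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from subadjunction and \cite{MM}.
For (2), resolve the function and take the Stein factorization.
We get a fibration over a curve with uniruled general fiber.
The relative minimal model program ends with a Mori fiber space whose base maps onto this curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
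By Proposition~\ref{prop:130} and the completeness of the list of $130$ families \cite[\S 2.1]{Oka}, $X$ lies in one of the other $30$ families of \cite[Table 1]{ACP}.
Now the argument of \cite[\S 2]{ACP} applies.
In each of these families the two smallest weights satisfy $a_0 a_1 < \iota_X$, so Lemma~\ref{lem:pencil} applies to the function $x_0^{a_1}/x_1^{a_0}$.
\end{proof}

\subsection{Valuations} \label{sec:val}

By a \textit{divisorial valuation} of a function field we mean $\nu = c \ord_E$, where $c \in \mbQ_{>0}$ and $E$ is a prime divisor on a normal model.
For a rational form $\eta$ of top degree we put $\ld(\nu,\eta) = c(\ord_E \eta + 1)$.
We use the following standard facts.
\begin{enumerate}
\item[(V1)] The number $\ld(\nu,\eta)$ is unchanged under finite field extensions.
\item[(V2)] Suppose that $\eta$ generates the canonical sheaf of a smooth variety at the center of $\nu$.
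Then $\ld(\nu,\eta)$ is the log discrepancy of $\nu$.
It is at least the sum of the values of a regular system of parameters at the center.
\item[(V3)] The restriction of a divisorial valuation to a subfield is divisorial or trivial.
Let $\nu$ be a divisorial valuation of $K(t)$ whose restriction $u$ to $K$ is nontrivial.
Then an extension of $\nu$ to $\overline{K}(t)$ is a \textit{Gauss valuation} with some center $\varphi \in \overline{K}$ and \textit{radius} $\sigma \in \mbQ$, that is,
\[
\nu\Big(\sum c_j (t-\varphi)^j\Big) = \min_j \{\nu(c_j) + j\sigma\}
\]
(a point of type II in \cite[Chapter 1]{BR}).
We have $\ld(\nu,\eta \wedge dt) = \ld(u,\eta) + \sigma$.
A polynomial in $K[t]$ of degree $j$ with leading coefficient $c$ has value at most $u(c) + j\sigma$.
\end{enumerate}
On an affine space we omit the standard volume form from the notation.

\subsection{Reduction to an inequality for valuations} \label{sec:frame}

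From here to the end of Section~\ref{sec:103}, $X$ is as in (2), (3), or (4) of Theorem~\ref{thm:main}.
The coordinates are $x,y,z,t,w$ in increasing order of weight.
We set
\[
r = \deg t \in \{5,7,11\}, \qquad \theta = 4/r < 1.
\]
We put $\ell = x$ for Family \No 101 and $\ell = z$ for the other three families.

\begin{Lem} \label{lem:eq}
The variety $X$ is quasi-smooth along $\Sing \mbP$.
In suitable coordinates its equation is $w^2 = \Phi$, where $\Phi \in \mbC[x,y,z][t]$ is a cubic in $t$ with leading coefficient $\ell$.
The quotient singular points are $\msp_t$ and the following: two points with $x=y=t=0$ and $zw \ne 0$ in Family \No 100; $\msp_z$ in Families \No 101 and 102; $\msp_y$ and $\msp_z$ in Family \No 103.
\end{Lem}

\begin{proof}
In cases (3) and (4) the first claim follows from Lemma~\ref{lem:basic}.
By Mori's classification (see \cite[\S 6]{Reid}), the index one cover of a non-quotient terminal point of index different from $1$ and $4$ has an invariant coordinate.
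This cannot happen in Family \No 103, whose weights are distinct primes.

If $X$ passes through $\msp_v$ and is quasi-smooth there, then its equation contains a monomial $v^j v'$, with $v'$ another coordinate.
There is no such monomial of degree $d$ if $v = w$ or $\deg v = 2$.
So these two points are not on $X$, and we can complete the square in $w$.
We have $\msp_t \in X$ as $r \nmid d$, and the only such monomial for $v = t$ is $t^3 \ell$.
A change of the coordinate $\ell$ gives the stated form.
In Family \No 100 the only such monomial for $v = z$ is $z^3 w$, so $z^6$ occurs in $\Phi$.
The list follows.
\end{proof}

Let $\pi \colon X \setminus \{\msp_t\} \to \mbP(a_0,a_1,a_2)$ be the projection.
Put $K = \mbC(x,y,z)$ and let $L = K(t,w)$ be the fraction field of $R$.
Since $X$ has isolated singularities, $w^2 = \Phi$ defines an elliptic curve over $K$.
It is a base change of the generic fiber of $\pi$.

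Let $\nu = \ord_E$, where $E$ is an exceptional prime divisor over $X$, and let $a = a(\nu)$ be its discrepancy.
For homogeneous $h \in R$ let $\nu(h) \in \mbQ$ be the coefficient of $E$ in the pullback of the divisor $(h=0)$.
Taking the minimum over homogeneous components extends $\nu$ to a divisorial valuation of $L$.

\begin{Def}
Let $k > 0$ be even.
An element $f = f_0 + w f_1$ with $f_0,f_1 \in K[t]$ is \textit{monic of order $k$} if $f_0$ is monic of degree $k/2$ and $\deg_t f_1 \le k/2 - 2$.
We define $\mu = \mu(\nu)$ to be the supremum of $\nu(f)/k$ over all such $k$ and $f$.
\end{Def}

\begin{Thm} \label{thm:key}
If the center of $\nu$ on $X$ is a point or a curve contracted by $\pi$, then $\theta \mu(\nu) \le a(\nu)$.
\end{Thm}

This is proved in Sections~\ref{sec:fiber}--\ref{sec:103}.
We first explain how it gives solidity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)--(4)]
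Suppose that $X$ is birational to a Mori fiber space $V \to T$ with $\dim T > 0$.
Let $W$ be a common resolution of $X$ and $V$ on which $\pi$ is a morphism, and let $C \subset W$ be its general fiber.
Choose a very ample divisor $H = -mK_V + H_T$, where $m > 0$ and $H_T$ is the pullback of an ample divisor on $T$.
Let $H_W$ be its pullback to $W$, and put $k = (H_W \cdot C)$.

We may assume that $k \ge m$.
Indeed, if $C$ does not map to a point of $T$, we enlarge $H_T$.
Otherwise the image of $C$ is a curve in a general fiber of $V \to T$, on which $-K_V$ is ample and Cartier.
Doubling $H$, we may also assume that $k$ is even.
Put $\lambda = \theta/k < 1/m$.
Then $K_V + \lambda H$ is anti-ample on a general fiber of $V \to T$.
So we reach a contradiction once we show that $K_W + \lambda H_W$ is $\mbQ$-linearly equivalent to an effective divisor.

By Lemma~\ref{lem:basic}, the transform $\mcM$ of $|H|$ on $X$ is contained in $|nA|$ for some $n$.
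Let $f \in R_n$ define a general member.
As $\mcM$ is movable, $f$ has a pole of order exactly $k$ at the point at infinity of the curve $w^2 = \Phi$.
Hence $f/h$ is monic of order $k$ for a form $h \in \mbC[x,y,z]$ of degree $n - kr/2$.
Since $\lambda \deg h = \lambda n - 2$ and $K_X \sim -2A$, we get
\[
K_W + \lambda H_W \sim_{\mbQ} \lambda \tilde{G} + \sum_{\nu} \big(a(\nu) + \lambda \nu(h) - \lambda \nu(\mcM)\big) E_{\nu}.
\]
Here $\tilde{G}$ is the proper transform of $(h=0)$, and $E_{\nu}$ runs over the exceptional divisors of $W \to X$.

If $\nu$ is as in Theorem~\ref{thm:key}, then $\nu(\mcM) \le \nu(f) \le \nu(h) + k\mu(\nu)$, so its coefficient is nonnegative.
Otherwise the center of $\nu$ is a curve $\Gamma$ not contracted by $\pi$.
A general member of $\mcM$ contains no component of the fiber of $\pi$ through a general point of $\Gamma$.
At this point it is therefore quasi-finite over the base, of local degree at most $k$.
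Thus $\lambda \mult_{\Gamma} \mcM \le \theta < 1$, and $(X,\lambda\mcM)$ is canonical at the generic point of $\Gamma$.
Again the coefficient is nonnegative.
\end{proof}

\section{Valuations on the generic fiber} \label{sec:fiber}

We fix $\nu$ as in Theorem~\ref{thm:key}, and let $Z \subset X$ be its center.
The restriction $u = \nu|_K$ is nontrivial.
We extend $\nu$ to $\overline{K}(t,w)$, and let $\varphi$ and $\sigma$ be as in (V3).

The form $\Omega = dx \wedge dy \wedge dz \wedge dt/w$ has weight $2$ and generates the canonical sheaf of the affine cone over $X$.
Choose $v \in L$ homogeneous of degree $1$, and write $\Omega = v^2 \eta \wedge dv/v$.
Then $\eta$ is a rational $3$-form on $X$ with divisor $-2\operatorname{div}(v)$, so $a = \ord_E \eta + 2\nu(v)$.
By (V3) we get $\ld(\nu,\Omega) = a+1$, and computing the same number over $K$ gives
\begin{equation} \label{eq:disc}
a + 1 = \ld(u) + \sigma - \nu(w).
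\end{equation}
We also see that, for $\omega = \nu(v)$ and every homogeneous $h \in R$,
\begin{equation} \label{eq:cong}
a \equiv 2\omega, \qquad \nu(h) \equiv \omega \deg h \pmod{\mbZ}.
\end{equation}
Here $\omega \in \frac{1}{n}\mbZ$, where $n$ is the index of $X$ at the generic point of $Z$.

Write $\Phi = \ell(t-e_1)(t-e_2)(t-e_3)$ with $e_i \in \overline{K}$, and put
\[
\delta = \nu(t-e_3), \qquad \gamma = \nu(e_3-e_1), \qquad \rho = \nu(e_3-e_2).
\]
We number the roots so that $\delta$ is the largest of the $\nu(t-e_i)$ and $\gamma \le \rho$.
Then $\delta \le \sigma$ and
\begin{equation} \label{eq:w}
2\nu(w) = \nu(\ell) + \min\{\delta,\gamma\} + \min\{\delta,\rho\} + \delta.
\end{equation}
For $\tau \in \mbQ$ let $\nu_{\tau}$ be the Gauss valuation of $\overline{K}(t)$ with center $e_3$ and radius $\tau$.

The next lemma is an elementary version of the familiar estimate for local heights on a Tate curve (cf.\ \cite[Chapter VI]{Sil}).

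\begin{Lem} \label{lem:green}
We have $\mu \le a + 1 - b$, where
\[
b := \ld(u) - \frac{\nu(\ell)}{2} - \min\Big\{\delta, \frac{\gamma+\rho}{2}\Big\}.
\]
If $\nu|_L$ is invariant under $w \mapsto -w$, then also $\mu \le \sigma/2$.
\end{Lem}

\begin{proof}
Let $f = f_0 + wf_1$ be monic of order $k$.
Its norm $P = f_0^2 - \Phi f_1^2$ is a monic polynomial of degree $k$, so $\nu(P) \le k\sigma$.
This proves the second claim.
For the first, put
\[
\psi(\tau) = \nu_{\tau}(P), \qquad \chi(\tau) = \min\{\nu_{\tau}(f_0),\ \nu_{\tau}(f_1) + \tfrac12 \nu_{\tau}(\Phi)\}.
\]
Both functions are concave and piecewise linear.
Moreover $\psi(\tau)$ is the sum of $\min\{\tau,\nu(c-e_3)\}$ over the $k$ roots $c$ of $P$.
Since $\delta = \min\{\sigma,\nu(\varphi-e_3)\}$, we have
\[
0 \le \nu(t-c) - \nu_{\delta}(t-c) \le \sigma - \delta \quad \text{for all } c \in \overline{K}.
\]
Hence $\nu(f_0 - wf_1) \ge \chi(\delta)$ and $\nu(P) \le \psi(\delta) + k(\sigma-\delta)$, so that
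\begin{equation} \label{eq:f}
\nu(f) \le k(\sigma-\delta) + \psi(\delta) - \chi(\delta).
\end{equation}

Outside the interval $[\gamma,\rho]$ the function $\nu_{\tau}(\Phi)$ has slope $3$ or $1$.
There the slopes of $\nu_{\tau}(f_0^2)$ and $\nu_{\tau}(\Phi f_1^2)$ have different parities, so these two functions agree at finitely many points only.
By continuity, $\psi(\tau) = 2\chi(\tau)$ for $\tau \le \gamma$ and for $\tau \ge \rho$.

If $\delta \le \gamma$ or $\delta \ge \rho$, then \eqref{eq:f} gives $\nu(f)/k \le \sigma - \delta/2$.
By \eqref{eq:disc} and \eqref{eq:w} this bound equals $a+1-b$.

Otherwise $\delta = (1-\kappa)\gamma + \kappa\rho$ with $0 < \kappa < 1$, and concavity gives $2\chi(\delta) \ge (1-\kappa)\psi(\gamma) + \kappa\psi(\rho)$.
Thus $\psi(\delta) - \chi(\delta)$ is at most a sum of $k$ values of the function
\[
\xi \mapsto \min\{\delta,\xi\} - \tfrac12\big((1-\kappa)\min\{\gamma,\xi\} + \kappa\min\{\rho,\xi\}\big).
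\]
Its maximum is attained at $\xi = \delta$ and equals $\frac12(\delta + (1-\kappa)(\delta-\gamma))$.
Since $(1-\kappa)(\delta-\gamma) = \kappa(\rho-\delta)$, we obtain
\[
\nu(f)/k \le \sigma - \tfrac12\delta + \tfrac12\min\{\delta-\gamma,\ \rho-\delta\}.
\]
By \eqref{eq:disc} and \eqref{eq:w} this again equals $a+1-b$.
\end{proof}

\section{Exclusion of centers} \label{sec:excl}

We keep the notation of Section~\ref{sec:fiber}.
Let $S = (\Phi = 0) \subset \mbA^4$, and let $\mfp \subset \mbC[x,y,z,t]$ be the prime ideal of polynomials on which $\nu$ is positive.

\subsection{Curves and Gorenstein points} \label{sec:gor}

Suppose that $Z$ is not a quotient singular point.
Then $\nu$ takes integer values on $L$.
The center of $u$ on $\mbA^3$ is a curve, so $\ld(u) \ge \max\{2, \nu(\ell)+1\}$ by (V2).
Hence $\ld(u) - \nu(\ell)/2 \ge 3/2$, and Lemma~\ref{lem:green} gives
\begin{equation} \label{eq:rough}
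\mu \le a - \tfrac12 + \min\{\delta,\rho\}.
\end{equation}

\begin{Lem} \label{lem:small}
If $\min\{\delta,\rho\} < 1$, then $\theta\mu \le a$.
\end{Lem}

\begin{proof}
The inertia group of $\nu$ in $L(e_1,e_2,e_3)/L$ is a cyclic group of permutations of the three roots.
So $\delta$ and $\rho$ have denominator at most $3$, and $\min\{\delta,\rho\} \le 2/3$.
As $a \ge 1$, we get $\theta\mu \le \frac45(a + \frac16) \le a$.
\end{proof}

Now suppose that $\min\{\delta,\rho\} \ge 1$, and let $\nu'$ be the restriction of $\nu_{\rho}$ to $K(t)$.
We have $\nu(e_3) \ge 0$.
Expanding $Q \in \mbC[x,y,z,t]$ in powers of $t - e_3$ shows that
\begin{equation} \label{eq:compare}
\min\{\nu'(Q),\delta,\rho\} = \min\{\nu(Q),\delta,\rho\}.
\end{equation}
So $\nu'$ has center $\mfp$ on $\mbA^4$, and $\nu'(\mfp) \ge 1$.
Put
\[
g = \nu(\ell) + \gamma, \qquad D = \nu'(\Phi), \qquad \alpha = \ld(u) - \frac{g}{2}, \qquad s = a + 1 - \alpha.
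\]
We have $g \ge 0$, because the $\ell e_i$ are integral over $\mbC[x,y,z]$.
We have $s \ge \sigma - \delta \ge 0$ by \eqref{eq:disc} and \eqref{eq:w}.
Finally, (V3) and Lemma~\ref{lem:green} give
\begin{equation} \label{eq:inv}
D = g + 2\rho, \qquad \ld(\nu') = \alpha + \frac{D}{2}, \qquad \mu \le s + \frac{\rho}{2}.
\end{equation}

\begin{Lem} \label{lem:mild}
We have $\theta\mu \le a$ in each of the following cases: $X$ is smooth at the generic point of $Z$; $Z$ is a $cA_n$ point with $n < r$; $Z$ is a $cD_4$ point and $r \ge 7$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:small} we may assume that $\min\{\delta,\rho\} \ge 1$.
Then $D > 0$, so $\Phi \in \mfp$.
Let $H$ be a general smooth hypersurface germ through the point $\mfp$ of $\mbA^4$.
We claim that $(\mbA^4, H + (\frac12 + \frac1r)S)$ is log canonical at $\mfp$.

In the first case $S$ is smooth at $\mfp$ and transversal to $H$.
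In the other cases, transversally to $\mfp$, the divisor $S|_H$ is a plane curve singularity of type $A_n$ or $D_4$.
Its log canonical threshold is $\frac12 + \frac{1}{n+1}$ or $\frac12 + \frac16$, and the claim follows by inversion of adjunction.

Evaluating on $\nu'$ gives $\alpha \ge 1 + D/r \ge 1 + \theta\rho/2$.
By \eqref{eq:inv} we conclude that $\theta\mu \le s + \alpha - 1 = a$.
\end{proof}

\subsection{Quotient singular points}

Suppose that $Z$ is one of the points listed in Lemma~\ref{lem:eq}.
Write $\{x,y,z\} = \{y_1,y_2,\ell\}$ with $\deg y_1 = 2$.
In all four families $\deg y_2$ is odd and $2\deg y_2 + \deg \ell = r$.

\begin{Lem} \label{lem:b}
We have $b \ge \ld(u)/2$.
If $Z = \msp_t$, then $b \ge \nu(y_1) + \nu(y_2) + \nu(\ell)/2$.
\end{Lem}

\begin{proof}
By (V2) we have $\ld(u) \ge \nu(y_1) + \nu(y_2) + \nu(\ell)$.
This gives both claims when $\delta \le 0$.
Suppose that $\delta > 0$.
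Then $Q \mapsto \nu(Q(e_3))$ is a divisorial valuation on a component of $S$, which extends $u$ and has center $\mfp$.
By quasi-smoothness, $S$ is smooth at $\mfp$.
Its canonical sheaf is generated by $dx \wedge dy \wedge dz/(\partial\Phi/\partial t)$, so the log discrepancy of this valuation on $S$ is
\[
c = \ld(u) - (\nu(\ell) + \gamma + \rho).
\]
We have $b \ge (\ld(u) + c)/2$ and $c > 0$.
If $Z = \msp_t$, then $y_1,y_2$ are regular parameters of $S$ at $\mfp$, so $c \ge \nu(y_1) + \nu(y_2)$.
\end{proof}

\begin{Lem} \label{lem:pt}
If $Z = \msp_t$, then $\theta\mu \le a$.
\end{Lem}

\begin{proof}
Let $a \equiv i/r \pmod{\mbZ}$ with $1 \le i \le r$.
By \eqref{eq:cong}, we have $\nu(y_1) \ge i/r$, and $2\nu(y_2) + \nu(\ell)$ is a positive integer.
So $b \ge i/r + 1/2$.
If $i \ge 2$, then
\[
\theta\mu \le \theta\Big(a - \frac{i}{r}\Big) + \frac{2}{r} \le a.
\]
If $i = 1$, then $\omega \equiv \frac12 + \frac{1}{2r}$, so $\nu(y_2) \ge \frac12 + \frac{\deg y_2}{2r}$.
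Hence $2\nu(y_2) + \nu(\ell) \ge 2$, which gives $b \ge 1$ and $\mu \le a$.
\end{proof}

\begin{Lem} \label{lem:quot}
If $Z \ne \msp_t$, then $\theta\mu \le a$.
\end{Lem}

\begin{proof}
In Family \No 100, neither $\ell$ nor $w$ vanishes at $Z$.
So $\nu(e_i) \ge 0$ for all $i$, and $\delta = 0$.
Then $b \ge \ld(u) \ge \nu(x) + \nu(y)$, which is a positive integer by \eqref{eq:cong}.
Thus $\mu \le a$.

In the other families $\theta \le 4/7$ and $Z$ has index $3$ or $5$.
Two of $x,y,z$ vanish at $Z$, and for index $5$ their weights are distinct modulo $5$.
So $\ld(u) \ge 3/5$, and $b \ge 1/4$ by Lemma~\ref{lem:b}.
If $a \ge 1$, then $\theta\mu \le \frac47(a + \frac34) \le a$.

Suppose that $a < 1$.
Then $E$ is the only divisor of discrepancy $a$ over $Z$.
Moreover $\nu$ is monomial in orbifold coordinates, with weights in $(0,1)$ (see \cite[(5.7)]{Reid} and \cite[\S 3.1]{Oka}), and $w$ is one of these coordinates.
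In particular $\nu$ is invariant under $w \mapsto -w$, so
\[
2\mu \le \sigma = a + 1 + \nu(w) - \ld(u).
\]
We evaluate this by means of \eqref{eq:cong}.
\begin{itemize}
\item Families \No 101 and 103, $Z = \msp_z$. Here $\ld(u) \ge \nu(x) + \nu(y) \ge 1$. In the first family $\nu(w) = a$, so $\mu \le a$. In the second $\nu(w) \le 2a$, so $\mu \le 3a/2$.
\item Family \No 103, $Z = \msp_y$. Here $\ld(u) \ge \nu(x) + \nu(z) \ge 2a$ and $\nu(w) = 1-a$. So $\mu \le 1 - a \le 2a$, while $\theta = 4/11$.
\item Family \No 102, $Z = \msp_z$. Here $\nu(y) = \nu(t) = a$ and $\nu(w) = 1-a$. Every monomial of $\Phi$ not divisible by $x$ has degree at least $3$ in $y,t$, so $\nu(x) \ge \min\{3a, 2-2a\}$. If $a \ge 2/5$, then $\ld(u) \ge 2-a$ and $\mu \le a/2$.
\end{itemize}

There remains Family \No 102 with $a = 1/5$.
The initial forms of $z,y,t,w$ with respect to $\nu$ are algebraically independent.
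The initial form $\bar{x}$ of $x$ is a cubic form in $y,t$ over $\mbC(z)$, and it involves $t^3$.
Hence the initial forms of elements of $K$ lie in $\mbC(z,y,\bar{x})$.
Over this field the monomials $t^i w^{2j}$ with $0 \le i \le 2$ are linearly independent.

Let $f = f_0 + wf_1$ be monic of order $k$.
Expand $f_0^3 = \sum c_{ij} t^i \Phi^j$ with $c_{ij} \in K$ and $0 \le i \le 2$.
By the above, $\nu(f_0^3)$ is the least value of a summand.
One summand is $(\Phi/z)^{k/2}$, of value $4k/5$.
By invariance $\nu(f) \le \nu(f_0) \le 4k/15$.
Thus $\theta\mu \le 16/105 < a$.
\end{proof}

Lemmas~\ref{lem:mild}, \ref{lem:pt}, and \ref{lem:quot} prove Theorem~\ref{thm:key} for Families \No 100, 101, and 102.

\section{Family \textnumero~103} \label{sec:103}

It remains to treat an arbitrary Gorenstein singular point $Z$ of a member of Family \No 103.
We suppose that $\theta\mu > a$, that is, $4\mu > 11a$, and derive a contradiction.
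The idea of comparing the colength of a multiplier ideal with a number of global sections was used for rigidity problems by Zhuang \cite{Zhu}.

By \eqref{eq:rough} we have $\min\{\delta,\rho\} > a \ge 1$, so the notation of Section~\ref{sec:gor} applies.
A general hyperplane section $H$ of the germ $Z \in X$ is Du Val.
Thus $(X,H)$ is plt, and $\nu(H) \le a$.
We have $\nu(w) \ge \nu(\mfp)$ since $S$ is singular at $\mfp$, and hence $\nu(\mfp) \le a$.
By \eqref{eq:compare}, $\eps := \nu'(\mfp)$ equals $\nu(\mfp)$.
Put $\beta = \ld(u) - \eps$.
Then $\eps$ and $\beta$ are integers, and by (V2)
\[
1 \le \eps \le a, \qquad \eps \le \beta.
\]
Let $\lambda_0 \le \lambda_1 \le \cdots$ be the numbers $i\eps + i'\beta$ with $(i,i') \in \mbZ_{\ge 0}^2$, listed with multiplicity.

Let $\mbP' = \mbP(2,3,5,11)$.
Since $w$ vanishes at $Z$, the image of $Z$ is a smooth point of $\mbP'$.
Choose one of $x,y,z$ which does not vanish at $Z$ and set it equal to $1$.
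This gives a chart $\mbA^3 \to \mbP'$, which is \'etale at a point $o$ over the image of $Z$.
Let $\xi_1,\xi_2,\xi_3$ be the remaining coordinates, translated so as to vanish at $o$, with $\xi_3$ coming from $t$.
The valuations $u$ and $\nu'$ are compatible with the grading, because $e_3$ is homogeneous.
So we may regard them as valuations of $\mbC(\xi_1,\xi_2)$ and $\mbC(\xi_1,\xi_2,\xi_3)$ centered at the origins, with the same log discrepancies.

\begin{Lem} \label{lem:colength}
The ideal $\{\, Q \in \mcO_o \mid \nu'(Q) > \lambda_j \,\}$ has colength at least $j+1$.
\end{Lem}

\begin{proof}
Let $\xi$ be a general linear form in the $\xi_i$, so that $\nu'(\xi) = \eps$.
Let $u'$ be the restriction of $\nu'$ to $\mbC(\xi,\xi_2)$, and write $\nu' = c\ord_{E'}$.
A generator of the log canonical sheaf along the divisor of $u$ or $u'$ pulls back to a section of $\Omega^2(\log E')$ with nonzero residue.
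Hence $\ld(u')$ and $\ld(u)$ are $c$ times the orders along $E'$ of $d\xi \wedge d\xi_2$ and $d\xi_1 \wedge d\xi_2$, as sections of $\Omega^2(\log E')$.
Since $\xi$ is general, $\ld(u') \le \ld(u)$.

By (V3), the radius of $u'$ over $\mbC(\xi)$ is $\ld(u') - \eps \le \beta$.
Again by (V3), a nonzero linear combination of the monomials $\xi^i \xi_2^{i'}$ with $i\eps + i'\beta \le \lambda_j$ has value at most $\lambda_j$.
There are at least $j+1$ such monomials.
\end{proof}

\begin{Lem} \label{lem:nadel}
If $0 \le m \le 17$ and $h^0(\mbP',\mcO(m)) \le j$, then $(m+2)D \le 38(\alpha + \lambda_j)$.
\end{Lem}

\begin{proof}
The surface $S' = (\Phi = 0) \subset \mbP'$ has degree $38$ and isolated singularities.
Let $0 < c < (m+21)/38$ be rational.
Then $(\mbP',cS')$ is klt outside a finite set, and $\mcO(m) - K_{\mbP'} - cS'$ is ample.
Apply Kawamata--Viehweg vanishing to the pullback of this divisor to a log resolution, as in the proof of Nadel vanishing \cite[\S 9.4]{Laz}.
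It shows that $H^0(\mcO(m))$ surjects onto $\mcO_o/J$, where $J$ is the multiplier ideal of $cS'$ at $o$.

Every $Q \in J$ satisfies $\nu'(Q) > cD - \ld(\nu')$.
By Lemma~\ref{lem:colength} and \eqref{eq:inv} we get $(c - \frac12)D - \alpha < \lambda_j$.
Now let $c$ tend to $(m+21)/38$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:key}]
Put $N = 2\rho + 4s$, so that $N \ge 4\mu > 11a$ by \eqref{eq:inv}.
We have $g = 2(\eps + \beta - a - 1 + s)$, and hence
\[
D^* := D + 2s = N + 2(\eps + \beta - a - 1) > 9a - 2 + 2\eps + 2\beta.
\]
For $m = 7, 12, 13$ we have $h^0(\mbP',\mcO(m)) = 2, 5, 6$.
As $\alpha = a+1-s$, Lemma~\ref{lem:nadel} gives
\begin{align}
9D^* + 20s &\le 38(a + 1 + \lambda_2), \label{eq:I} \\
14D^* + 10s &\le 38(a + 1 + \lambda_5), \label{eq:II} \\
15D^* + 8s &\le 38(a + 1 + \lambda_6). \label{eq:III}
\end{align}

Suppose that $a \ge 2$.
Since $\lambda_2 \le 2\eps$, inequality \eqref{eq:I} gives $43a - 56 + 18\beta < 58\eps$.
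As $43a - 56 \ge 15a \ge 15\eps$, we get $\beta < 3\eps$.
Similarly \eqref{eq:II} and $88a - 66 \ge 55\eps$ give
\[
83\eps + 28\beta < 38\lambda_5.
\]
If $\beta \ge 2\eps$, then $\lambda_5 \le \eps + \beta$, so $10\beta > 45\eps$, a contradiction.
If $\beta \le 2\eps$, then $\lambda_5 \le 3\eps$ and $\lambda_5 \le 2\beta$.
So $38\lambda_5 \le 72\eps + 28\beta$, again a contradiction.

Thus $a = \eps = 1$ and $D^* = N + 2\beta - 2$ with $N > 11$.
Inequality \eqref{eq:I} gives $\beta \le 3$.
If $\beta = 1$, then $\lambda_5 = 2$, and \eqref{eq:II} gives $14N \le 152$, which is false.
If $\beta = 2$, then $\lambda_5 = 3$, and \eqref{eq:II} reads $14N + 10s \le 162$.
If $\beta = 3$, then $\lambda_6 = 4$, and \eqref{eq:III} reads $15N + 8s \le 168$.
In the last two cases we obtain
\[
11 < N < 12, \qquad 4(\beta - 1) + 8s < 11.
\]
If $\rho = \gamma$, then $\rho \le g = 2(\beta - 1 + s)$, so $N \le 4(\beta-1) + 8s < 11$.
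If $\rho > \gamma$, then the inertia group fixes $e_1$, so $2\gamma$ and $2\rho$ are integers.
Then $N = 2\rho + 2g - 4(\beta-1)$ is an integer.
Both conclusions contradict $11 < N < 12$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Families \textnumero~100, 101, 102, and 110} \label{sec:examples}

We prove Theorem~\ref{thm:examples}.
For each family the following table gives a binomial $\zeta$ and some forms of degree $d$.
Let $F$ be a general linear combination of these forms, and let $X = (F = 0)$.
\[
\begin{array}{c|c|l}
\text{Family} & \zeta & \text{forms} \\ \hline
100 & xt - y^3 & w^2,\ \zeta^3,\ x^3z^5,\ y^4t^2,\ zt^3,\ z^6 \\
101 & xz - y^2 & w^2,\ x^2\zeta^5,\ y\zeta^5,\ xt^3,\ tz^5 \\
102 & xt - y^4 & w^2,\ x^2\zeta^3,\ y\zeta^3,\ xz^5,\ zt^3 \\
110 & xw - y^3 & t^3,\ x^3\zeta^2,\ y\zeta^2,\ xz^4,\ zw^2
\end{array}
\]

\subsection{Singularities of $X$}

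\begin{Lem} \label{lem:exFano}
The hypersurface $X$ is a Mori-Fano $3$-fold, and it is quasi-smooth outside $\msp_x$.
The point $\msp_x$ is of type $cE_6$ for Family \No 110 and of type $cE_8$ otherwise.
\end{Lem}

\begin{proof}
By Bertini's theorem, $X$ is quasi-smooth outside the common zero locus of the forms.
This locus is as follows.
\begin{itemize}
\item \No 100: the points $\msp_x$ and $\msp_t$. We have $\partial F/\partial z \ne 0$ at $\msp_t$.
\item \No 101: the point $\msp_t$, where $\partial F/\partial x \ne 0$, and the curve $(w = t = \zeta = 0)$, on which $\partial F/\partial t$ is a nonzero multiple of $z^5$.
\item \No 102: the point $\msp_z$, where $\partial F/\partial x \ne 0$, and the curve $(w = z = \zeta = 0)$, on which $\partial F/\partial z$ is a nonzero multiple of $t^3$.
\item \No 110: the point $\msp_z$, where $\partial F/\partial x \ne 0$, and the curve $(t = z = \zeta = 0)$, on which $\partial F/\partial z$ is a nonzero multiple of $w^2$.
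\end{itemize}
On each curve the indicated derivative vanishes only at $\msp_x$.
So $X$ is quasi-smooth outside $\msp_x$, which is a smooth point of $\mbP$.
Away from $\msp_x$ it therefore has the same terminal quotient points as a quasi-smooth member.

Near $\msp_x$ we set $x = 1$ and use $\zeta$ as a coordinate in place of $t$, $z$, $t$, $w$, respectively.
Then $F$ is semi-quasi-homogeneous.
Up to nonzero coefficients, its principal part and its weights are:
\[
\begin{array}{c|l|l}
100 & w^2 + \zeta^3 + z^5 + y^{10} & 1/2,\ 1/3,\ 1/5,\ 1/10 \\
101 & w^2 + t^3 + \zeta^5 + ty^{10} & 1/2,\ 1/3,\ 1/5,\ 1/15 \\
102 & w^2 + \zeta^3 + z^5 + zy^{12} & 1/2,\ 1/3,\ 1/5,\ 1/15 \\
110 & \zeta^2 + t^3 + z^4 + zy^6 & 1/2,\ 1/3,\ 1/4,\ 1/8
\end{array}
\]
Hence $\msp_x$ is an isolated $cDV$ point of the stated type, and $X$ is terminal.

The monodromy eigenvalues of a semi-quasi-homogeneous singularity depend only on the weights \cite{MO}.
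For weights $1/2, 1/3, 1/p, 1/q$ they are the numbers $\exp(2\pi\sqrt{-1}\,c)$ with
\[
c = \frac12 + \frac{i}{3} + \frac{j}{p} + \frac{k}{q}, \qquad 0<i<3,\quad 0<j<p,\quad 0<k<q.
\]
In each case $pq$ is prime to $2$ or prime to $3$, so $c$ is never an integer.
Thus the link of $\msp_x$ is a rational homology sphere.
The analytic class group of an isolated rational singularity embeds in the second integral cohomology group of the link \cite{Fle}, so it is finite.
Therefore $X$ is $\mbQ$-factorial.
Its Picard number is $1$ by the Lefschetz hyperplane theorem, and $-K_X$ is ample by adjunction.
\end{proof}

\subsection{A pencil of uniruled surfaces}

\begin{Lem} \label{lem:exnonsolid}
The variety $X$ is not birationally solid.
\end{Lem}

\begin{proof}
Let $m$ be the exponent of $y$ in $\zeta$.
Define $\Psi \colon \mbA^5 \to \mbA^5$ by $\Psi^* v = v\zeta^{n_v}$ for $v = x,y,z,t,w$.
The next table gives the exponents $n_v$, new weights $b_v$, and a nonconstant rational function $\phi$ on $X$.
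\[
\begin{array}{c|c|c|c|c}
\text{Family} & (n_v) & (b_v) & \phi & \Psi^*\phi \\ \hline
100 & (0,1,2,3,5) & (2,1,0,1,3) & z^2/\zeta & z^2 \\
101 & (0,1,2,5,7) & (3,2,1,1,5) & z\zeta/t & z/t \\
102 & (0,1,3,4,8) & (5,2,1,3,1) & z\zeta/w & z/w \\
110 & (0,1,2,3,3) & (4,3,2,1,5) & z\zeta/t^2 & z/t^2
\end{array}
\]
We have $\Psi^*\zeta = \zeta^{m+1}$, so $\Psi$ restricts to a finite surjective self-map of the open set $(\zeta \ne 0)$.
With respect to the weights $b_v$ the polynomials $\Psi^* v$ are homogeneous, and their degrees are proportional to the weights of $\mbP$.

Dividing $\Psi^*F$ by $\zeta^{10}$, $\zeta^{14}$, $\zeta^{15}$, $\zeta^8$, respectively, we obtain a linear combination $F'$ of the following forms.
They are homogeneous of degree $d'$ for the weights $b_v$.
\[
\begin{array}{c|l|c}
\text{Family} & \text{forms} & d' \\ \hline
100 & w^2,\ \zeta^2,\ x^3z^5,\ y^4t^2,\ \zeta zt^3,\ \zeta^2z^6 & 6 \\
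101 & w^2,\ \zeta x^2,\ \zeta^2 y,\ \zeta xt^3,\ \zeta tz^5 & 10 \\
102 & \zeta w^2,\ x^2,\ \zeta y,\ xz^5,\ zt^3 & 10 \\
110 & \zeta t^3,\ x^3,\ \zeta y,\ xz^4,\ zw^2 & 12
\end{array}
\]
On each component of a general level set of $\Psi^*\phi$ we can eliminate $z$.
Then $F' = 0$ defines a surface of degree $d'$ in
\[
\mbP(2,1,1,3), \quad \mbP(3,2,1,5), \quad \mbP(5,2,3,1), \quad \mbP(4,3,1,5),
\]
respectively.
In each case $d'$ is less than the sum of the weights, so all components of this surface are uniruled by Lemma~\ref{lem:pencil}(1).
Through $\Psi$, such components dominate the components of a general level surface of $\phi$ on $X$ that meet $(\zeta \ne 0)$.
We conclude by Lemma~\ref{lem:pencil}(2).
\end{proof}

Theorem~\ref{thm:examples} follows from Lemmas~\ref{lem:exFano} and \ref{lem:exnonsolid}.

\begin{thebibliography}{KOPP}

\bibitem[ACP]{ACP} H.~Abban, I.~Cheltsov, and J.~Park, \textit{On geometry of Fano threefold hypersurfaces}, arXiv:2007.14213.

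\bibitem[AO]{AO} H.~Abban and T.~Okada, \textit{Birationally rigid Pfaffian Fano 3-folds}, Algebr. Geom. \textbf{5} (2018).

\bibitem[BR]{BR} M.~Baker and R.~Rumely, \textit{Potential theory and dynamics on the Berkovich projective line}, Amer. Math. Soc., 2010.

\bibitem[CCO]{CCO} C.-K.~Chang, J.-J.~Chen, and T.~Okada, \textit{Local inequalities for $cD$ and $cE$ singularities}, arXiv:2608.28372.

\bibitem[CP]{CP} I.~Cheltsov and J.~Park, \textit{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017).

\bibitem[CPR]{CPR} A.~Corti, A.~Pukhlikov, and M.~Reid, \textit{Fano 3-fold hypersurfaces}, in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[Fle]{Fle} H.~Flenner, \textit{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. \textbf{328} (1981).

\bibitem[GO]{GO} T.~Duarte Guerreiro and T.~Okada, \textit{A survey on birational rigidity of threefold weighted complete intersections}, arXiv:2508.13025.

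\bibitem[KOPP]{KOPP} I.~Krylov, T.~Okada, E.~Paemurru, and J.~Park, \textit{$2n^2$-inequality for $cA_1$ points and applications to birational rigidity}, Compos. Math. \textbf{160} (2024).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \textit{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, \textit{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986).

\bibitem[MO]{MO} J.~Milnor and P.~Orlik, \textit{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970).

\bibitem[Oka]{Oka} T.~Okada, \textit{Birationally solid Fano 3-fold hypersurfaces}, arXiv:2305.06183.

\bibitem[Rei]{Reid} M.~Reid, \textit{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987).

\bibitem[San]{Sano} T.~Sano, \textit{On deformations of $\mbQ$-Fano threefolds II}, arXiv:1403.0212.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

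\bibitem[Sil]{Sil} J.~H.~Silverman, \textit{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem[Zhu]{Zhu} Z.~Zhuang, \textit{Birational superrigidity and K-stability of Fano complete intersections of index 1}, Duke Math. J. \textbf{169} (2020).

\end{thebibliography}

\end{document}
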